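# Exact nonlinear reflection of internal waves on ascending slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An internal wave reflecting on a slope emits harmonics. These have been measured in the laboratory and computed from truncated expansions, which become singular on certain resonant slopes. We construct exact time-periodic solutions of the nonlinear inviscid Boussinesq equations for a plane incident wave of small amplitude $\varepsilon$. For supercritical reflection they fill the half-plane and remain of size $\varepsilon$, even at resonance. For generic slopes, subcritical or supercritical, the series of harmonics converges geometrically, and we obtain the amplitudes of all radiated harmonics and of the first evanescent one. On the resonant slope the second harmonic saturates according to an explicit law. It can then carry away all the incident energy except a fraction $O(\varepsilon^2)$, and one incident wave can have three different reflections.

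## I. Introduction

In a fluid of constant buoyancy frequency $N$, a wave of frequency $\omega$ carries energy at an angle $\theta$ to the horizontal, with $\omega=N\sin\theta$. Let $M$ be the largest integer below $N/\omega$. The harmonics $n\le M$ travel at the angles $\theta_n$ given by

$$\sin\theta_n=n\sin\theta, \tag{1}$$

and the others are evanescent. On a slope of angle $\alpha$, linear theory gives a single reflected wave, whose wavenumber diverges when $\theta=\alpha$ [1]. We call the reflection supercritical if $\theta>\alpha$ and subcritical if $\theta<\alpha$.

Peacock and Tabaei [2] visualized the second harmonic. Gostiaux, Dauxois, Didelle, Sommeria and Viboud [3] then measured the amplitudes of the second and third harmonics and detected evanescent ones. For an incident alongslope wavenumber $k$, they found the wavenumber $nk$ in the $n$-th harmonic of a supercritical reflection. In a subcritical one they found the wavenumber $k$ in the third harmonic. Rodenborn et al. [4] later determined the slope on which the second harmonic is strongest.

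The theory is weakly nonlinear. Thorpe [5] expanded the plane-wave problem to third order. He found that the second harmonic is infinite on a curve in the $(\theta,\alpha)$ plane, where it forms a resonant triad with the incident and reflected waves. Expansions were later given for beams [6], with rotation [7] and with viscosity [8]. Leclair, Raja and Staquet [9] showed that at resonance the second-order amplitude grows linearly with the distance from the slope, and is bounded if the beam has finite width. The near-critical expansion of Dauxois and Young [10] has been justified for viscous wave packets over a finite time [11,12]. We know of no proof that the nonlinear inviscid equations have a time-periodic reflected state on a slope, and of no description of the resonance once the linear growth has failed.

Here we provide both. We combine streamline coordinates [13] with the idea of treating a space coordinate as time [14]. The main new ingredient is a conserved flux whose sign is definite in supercritical reflection.

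Section II puts the equations in Hamiltonian form. Section III A separates propagating from evanescent harmonics, and Sec. III B constructs the solutions. Sections III C and III D describe their harmonics, and Sec. III E treats the resonance. Section IV concludes.

## II. The reflection problem

### A. Equations in streamline coordinates

Let $x$ run up the slope and $z$ be normal to it, with $0<\alpha,\theta<\pi/2$. Put $s=\sin\alpha$ and $c=\cos\alpha$. We use units in which $\omega=k=1$, so that $N=1/\sin\theta$. With $D$ the material derivative, the velocity $(u,w)$, pressure $P$ and buoyancy $b$ obey

$$Du=-P_x+sb,\quad Dw=-P_z+cb,\quad Db=-N^2(su+cw),\quad u_x+w_z=0, \tag{2}$$

and $w=0$ on $z=0$.

We seek $2\pi$-periodic functions of the phase $x-t$, which we write as $x$ from now on. Brackets denote the mean over $x$, the operator $\Pi$ removes this mean, and $\partial^{-1}$ is the antiderivative in $x$ with zero mean. In the frame of the phase, let the streamlines be

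$$z=\eta+\zeta(x,\eta),\qquad \langle\zeta\rangle=0,\qquad \zeta(x,0)=0.$$

With $v=\zeta_\eta$ and $J=1+v>0$, define

$$u=\frac vJ,\qquad w=-\frac{\zeta_x}{J},\qquad b=-N^2h,\qquad h=c\zeta-s\,\partial^{-1}v-c\langle v\zeta\rangle . \tag{3}$$

This flow is tangent to the slope. It is incompressible because $(u-1,w)=(-\eta_z,\eta_x)$. In the variables $(x,\eta)$ we have $D=-J^{-1}\partial_x$, so $Dh=su+cw$ and the buoyancy equation holds. The constant in $h$ ensures that $\langle Jh\rangle=0$.

The normal momentum equation becomes

$$P_\eta=w_x-N^2cJh. \tag{4}$$

The alongslope one reads $(u-1)u_x=-P_x-wP_\eta-N^2sh$. Using (4) and the identity $c\zeta_x+s=h_x+sJ$, we see that it is satisfied if

$$P=\Pi\left[u-\tfrac12\left(u^2+w^2+N^2h^2\right)\right]-N^2s\,\partial^{-1}(Jh). \tag{5}$$

Any solution of (4) and (5) therefore solves (2) exactly.

Now consider

$$\mathcal L(\zeta,v)=\frac12\left\langle\frac{v^2+\zeta_x^2}{J}-N^2Jh^2\right\rangle . \tag{6}$$

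The constant in $h$ does not contribute to the variation of $\mathcal L$, since $\langle Jh\rangle=0$. Equation (5) is then $P=\delta\mathcal L/\delta v$, and (4) is $P_\eta=\delta\mathcal L/\delta\zeta$. Displacement and pressure are thus conjugate variables, with $\eta$ in the role of time. Translation invariance in $\eta$ and in $x$ gives two constants,

$$H=\langle Pv\rangle-\mathcal L,\qquad F=-\langle P\zeta_x\rangle . \tag{7}$$

The second is the energy flux away from the slope. It vanishes because $\zeta(x,0)=0$.

### B. Characteristics of the incident and emitted waves

Write $\zeta=\sum_{n\ge1}\zeta_n(\eta)e^{inx}+\text{c.c.}$, and likewise for $v$ and $P$. We assume throughout that

$$n\sin\theta\ne\sin\alpha,\qquad n\sin\theta\neq1\qquad(n\ge1). \tag{8}$$

The linear part of (5) is $P_n=d_nv_n+iN^2sc\,\zeta_n/n$, where $d_n=1-N^2s^2/n^2\ne0$. Put $\kappa_n=\sqrt{N^2-n^2}$ for $n\le M$ and $\kappa_n=-i\sqrt{n^2-N^2}$ for $n>M$. Define amplitudes by

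$$\zeta_n=A_n+B_n,\qquad P_n=i\kappa_n(A_n-B_n). \tag{9}$$

Equations (4) and (5) become

$$A_n'=im_n^+A_n+f_n^+,\qquad B_n'=im_n^-B_n+f_n^-,\qquad m_n^\pm=\frac{-N^2sc/n\pm\kappa_n}{d_n}, \tag{10}$$

where $f$ collects the nonlinear terms.

For $n\le M$ one has $m_n^\pm=n\cot(\alpha\pm\theta_n)$. We write $m_I=m_1^+$ and $m_R=m_1^-$ for the incident and reflected waves. For $n>M$ there is a constant $\beta_0>0$ such that $\operatorname{Im}m_n^-=-\operatorname{Im}m_n^+\ge2\beta_0n$.

Let $Z=(X,Y)$ be the list of all amplitudes, where $X$ contains those with $n\le M$ and $Y$ the others. The contributions of $X$ to the quadratic parts of (7) are

$$H_2=\sum_{n\le M}2\kappa_n\left(m_n^+|A_n|^2-m_n^-|B_n|^2\right),\qquad F_2=\sum_{n\le M}2n\kappa_n\left(|B_n|^2-|A_n|^2\right). \tag{11}$$

Hence $A_n$ is incoming and $B_n$ is outgoing.

Plane waves interact at every distance from the slope, so one must say where the incident wave is prescribed. We prescribe it on the streamline $\eta=L$:

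$$A_1(L)=\varepsilon,\qquad A_2(L)=\dots=A_M(L)=0. \tag{12}$$

## III. Results

### A. Spectral analysis

For $0<r\le\frac12$ and a weight $\varphi(\eta)>0$, set

$$|g|_\varphi=\sum_n r^{-|n|}\sup_\eta\varphi|g_n|,\qquad \|Z\|_\varphi=\sum_{n\ge1}nr^{-n}\sup_\eta\varphi\,(|A_n|+|B_n|).$$

We omit $\varphi$ when it equals 1, and write $\|Z(\eta)\|$ for the norm at one point. Unless otherwise stated, $r=\frac12$. The constants in this subsection depend on the angles but not on $r$.

We have $|g\tilde g|_\varphi\le|g|\,|\tilde g|_\varphi$, and the operators $\Pi$, $\partial^{-1}$ and $1/d_n$ are bounded. For small $\|Z\|$, iteration of (5) therefore gives $v$ as a convergent power series in $(\zeta_x,P)$. The extra $x$-derivative in (4) is compensated in (10) by a division by $\kappa_n$. Thus $f$ is a convergent series beginning with quadratic terms, and

$$|f(Z)-f(\tilde Z)|_\varphi\le C\,(\|Z\|+\|\tilde Z\|)\,\|Z-\tilde Z\|_\varphi . \tag{13}$$

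Consider the evanescent equations on $[0,T]$ with a given forcing $g$ in place of $f$. Integrate $B_n$ from 0 and $A_n$ from $T$. The kernels are bounded by $e^{-2\beta_0n|\eta-\eta'|}$, so their integrals gain a factor $1/n$. Whenever $|\varphi'|\le\beta_0\varphi$, this gives

$$\|Y\|_\varphi\le C\big(|g|_\varphi+\varphi(0)\|B(0)\|+\varphi(T)\|A(T)\|\big), \tag{14}$$

where only $n>M$ enters. For bounded solutions on $[0,\infty)$ the last term is absent.

As in the construction of center manifolds [14], we first truncate the system. We replace $f(X,Y)$ by $f(\chi(X),Y)$, where $\chi$ is, at each $\eta$, the radial projection on the ball $\|X(\eta)\|\le\rho$.

**Lemma.** *For small $\rho$ and any $a\in\mathbb C^M$, the truncated system has a unique solution on $\eta\ge0$ such that $\zeta(x,0)=0$, $A_n(0)=a_n$ for $n\le M$, and $\|Y\|\le\rho$. It satisfies $\|Y\|\le C\rho^2$. For $C\rho\le\beta\le\beta_0$, two such solutions obey*

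$$\|Z-\tilde Z\|_{e^{-\beta\eta}}\le C\|a-\tilde a\| . \tag{15}$$

*Proof.* The solutions are the fixed points of

$$A_n=e^{im_n^+\eta}a_n+\int_0^\eta e^{im_n^+(\eta-\eta')}f_n^+\,d\eta'\quad(n\le M),$$

$$A_n=-\int_\eta^\infty e^{im_n^+(\eta-\eta')}f_n^+\,d\eta'\quad(n>M),$$

$$B_n=-e^{im_n^-\eta}A_n(0)+\int_0^\eta e^{im_n^-(\eta-\eta')}f_n^-\,d\eta'\quad(n\ge1),$$

with $A_n(0)$ taken from the first two lines. Let $\varphi=e^{-\beta\eta}$. The set $\{\|Z\|_\varphi<\infty,\ \|Y\|\le\rho\}$ is complete for $\|\cdot\|_\varphi$. On it $|f|\le C\rho^2$, so by (14) the image has $\|Y\|\le C\rho^2\le\rho$.

The map $\chi$ is Lipschitz with constant at most $2M$, and the integrals with $n\le M$ cost a factor $1/\beta$. By (13) and (14), the fixed-point map has Lipschitz constant $O(\rho/\beta)$. The contraction principle gives the result. ∎

On any interval $[0,T]$ where $\|X(\eta)\|\le\rho$, the truncation is inactive and we have an exact flow. It is analytic in $x$, and therefore smooth in $\eta$ by (10).

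### B. Exact reflections and wavelength selection

**Theorem 1.** *Suppose that $\alpha<\theta$ or $\alpha>\theta_M$. There are constants $\varepsilon_0$ and $C$, depending only on the angles, with the following property. For every $\varepsilon\le\varepsilon_0$ and every $L\ge0$, equations (2) have a smooth solution of the form (3) in the whole half-plane that satisfies (12) and $\|Z\|\le C\varepsilon$. It is the only such solution if $\varepsilon(1+L)$ is small enough.*

No resonance is excluded, and the constants do not depend on $L$.

*Proof.* The conserved quantity $Q=H+\lambda F$ has the quadratic part

$$Q_2(X)=\sum_{n\le M}2\kappa_n\left[(m_n^+-n\lambda)|A_n|^2+(n\lambda-m_n^-)|B_n|^2\right].$$

If $\alpha<\theta$, then $0<\alpha+\theta_n<\alpha+\pi/2<\pi+\alpha-\theta_n<\pi$. Since the cotangent decreases, $m_n^+>-n\tan\alpha>m_n^-$, and $Q_2$ is positive definite for $\lambda=-\tan\alpha$. If $\alpha>\theta_M$, then $m_n^+<n\cot\alpha<m_n^-$, and $Q_2$ is negative definite for $\lambda=\cot\alpha$.

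Take the solution of the Lemma. As long as $\|X(\eta)\|\le\rho$, the conservation laws and the bound $\|Y\|\le C\rho^2$ give

$$Q_2(X(\eta))=Q_2(X(0))+O(\rho^3),\qquad F_2(X(\eta))=O(\rho^4). \tag{16}$$

Fix a small $c_0>0$. For $\|a\|\le c_0\rho$ and small $\rho$, the first relation prevents $\|X(\eta)\|$ from reaching $\rho$. The flow is then exact for all $\eta\ge0$.

If $\|a\|=c_0\rho$, the first relation also bounds $\|X(\eta)\|$ below by a multiple of $\rho$. The second shows that the incoming and outgoing amplitudes are comparable. Hence $\|(A_1,\dots,A_M)(\eta)\|\ge c_1\rho$ for all $\eta$, with $c_1>0$.

Choose $\rho$ to be a fixed multiple of $\varepsilon$ such that $c_1\rho>\|(\varepsilon,0,\dots,0)\|$. By (15), the maps $a\mapsto(A_1,\dots,A_M)(\eta)$, for $0\le\eta\le L$, form a homotopy on the ball $\|a\|\le c_0\rho$. It starts from the identity and never takes the value $(\varepsilon,0,\dots,0)$ on the boundary. Its Brouwer degree at $\eta=L$ is therefore 1, and (12) has a solution.

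For uniqueness, apply (15) with $\beta=\beta_0/(1+L)$ to two solutions. The integral equations for $A_1,\dots,A_M$ at $\eta=L$ give $\|a-\tilde a\|\le C\varepsilon(1+L)\|a-\tilde a\|$, so $a=\tilde a$. ∎

For $\lambda=-\tan\alpha$, the quantity $Q$ is proportional to the flux of vertical pseudomomentum. Its sign is definite in supercritical reflection because all incoming waves descend and all outgoing waves rise. For $\theta<\alpha<\theta_M$ this fails. The moduli of the components of $X$ still vary by at most $C\rho^2\eta$, so the same degree argument works in a layer of thickness $1/(C\varepsilon)$. Theorem 2 will go much farther.

In these flows the frequency $n\omega$ comes with the alongslope wavenumber $nk$. Any expansion in the amplitude of a plane wave has this property too, since its terms are built from the factors $e^{\pm i(kx-\omega t)}$. The term $e^{i(kx-3\omega t)}$, proposed in Ref. [3] for the subcritical runs, thus cannot arise from one plane wave at any order.

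### C. Locked and evanescent harmonics

We now separate free waves from the harmonics locked to them. Fix $\theta$ and an integer $p\ge1$, and put $q=M+p+1$. Label the $2M$ propagating waves by $j$, with wavevectors $(n_j,m_j)$. Assume that

$$\sum_j l_jm_j\neq0\quad\text{for all integers } l_j \text{ with } 0<\sum_j|l_j|\le q+1. \tag{17}$$

The $m_j$ are rational functions of $\tan\alpha$ with distinct poles. No such sum vanishes identically, so (8) and (17) exclude only finitely many slopes.

Let $W=(W_n^+,W_n^-)_{n\le M}$ be the amplitudes of the free waves. We seek a polynomial $\Psi(W)=(W,0)+O(|W|^2)$ of degree $q$ that maps solutions of

$$W_j'=i\Omega_jW_j,\qquad \Omega_j=m_j+\text{a polynomial in the squared moduli of } W,$$

to solutions of (10), up to a residual $O(|W|^{q+1})$. This is the usual normal form calculation. At each degree, the coefficient of $W^\mu\bar W^\nu$ in component $j$ is found by dividing by $(\mu-\nu)\cdot m-m_j$. For evanescent components the divisor is not real. For the others, by (17), it vanishes only for $W_j$ times a product of squared moduli. These terms are left out of $\Psi$ and assigned to $\Omega_j$, which determines $\Psi$ and $\Omega$ uniquely.

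Two symmetries constrain the result.

- Translation in $x$ implies that a monomial in harmonic $n$ has $\sum n_j(\mu_j-\nu_j)=n$. Its *weight* $\sum n_j(\mu_j+\nu_j)$ is thus at least $n$, and at least $n+2$ if it contains a conjugate.
- Equations (4) and (5) are invariant under $(x,\eta,\zeta,P)\to(-x,-\eta,-\zeta,P)$. This acts as $W(\eta)\to-\bar W(-\eta)$ and changes $\Omega_j$ into $\bar\Omega_j$. By uniqueness, the $\Omega_j$ are real.

**Theorem 2.** *Fix $\theta$ and $p$. For all but finitely many slopes, and for small $\varepsilon$, there is an exact solution in the layer $0\le\eta\le L=\varepsilon^{-p}$ such that*

$$|\zeta_n(\eta)|\le(C\varepsilon)^n\qquad\text{for all } n\ge1. \tag{18}$$

*It has the form $Z=\Psi(W)+R$, and its incoming free waves satisfy $W^+(L)=(\varepsilon,0,\dots,0)$. The moduli $|W_j|$ are constant across the layer up to $O(\varepsilon^{M+2})$. The remainder $R$ contains only evanescent harmonics, and*

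$$\|R(\eta)\|=O\left(\varepsilon^{M+1}e^{-\beta_0\eta}+\varepsilon^{q+1}\right).$$

*Proof.* Fix a small $\rho$, independent of $\varepsilon$, and apply the Lemma with $r=8\varepsilon/\rho$. Denote this norm by $\|\cdot\|_*$, and keep $\|\cdot\|$ for $r=\frac12$. In this proof the symbols $O$ may depend on $\rho$, but the constants $C$ do not.

Take $\|a\|_*\le\rho/4$, and let $T\le2L$ be such that $\|X(\eta)\|_*\le\rho$ on $[0,T]$. By the property of the weights, $\Psi$ has coefficients bounded uniformly in $r$ when each harmonic $n$ is scaled by $r^n$. We can therefore solve $X=\Psi_X(W)$, with $\|W-X\|_*\le C\rho^2$. The remainder $R=Z-\Psi(W)$ has only harmonics $n>M$, and $\|R\|_*\le C\rho^2$. In the other norm, $\|Z\|=O(\varepsilon)$ and $\|R\|=O(\varepsilon^{M+1})$ on $[0,T]$.

Substituting in the propagating equations gives

$$W_j'=i\Omega_jW_j+e_j,\qquad e_j=O\left(\varepsilon\|R(\eta)\|+\varepsilon^{q+1}\right).$$

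The remainder obeys the linear evanescent equations, forced by $f_Y(\Psi+R)-f_Y(\Psi)$, by the residual, and by $-\Psi_Y'(W)e$. Apply (13) and (14) with

$$1/\varphi=\varepsilon^{M+1}\left(e^{-\beta_0\eta}+e^{-\beta_0(T-\eta)}\right)+\varepsilon^{q+1}.$$

We get $\|R\|_\varphi\le O(1)+O(\varepsilon)\|R\|_\varphi$, so $\|R\|_\varphi=O(1)$. Consequently $\int_0^T|e_j|\,d\eta=O(\varepsilon^{M+2})$. Since $\Omega_j$ is real, $|W_j|$ varies by $O(\varepsilon^{M+2})$, which is $O(\varepsilon^2)$ in the starred norm.

It follows that $\|X(\eta)\|_*\le\rho/2+C\rho^2+O(\varepsilon^2)<\rho$, so we may take $T=2L$. This proves the bound on $R$ for $\eta\le L$. It also proves (18), since $|\zeta_n|\le r^n\|Z(\eta)\|_*$.

Finally, $\|(\varepsilon,0,\dots,0)\|_*=\rho/8$, while $\|W^+(\eta)\|_*>\rho/8$ for all $\eta\le L$ when $\|a\|_*=\rho/4$. The map $a\mapsto W^+(0)$ is within $C\rho^2$ of the identity. The degree argument of Theorem 1 now gives the required value of $W^+(L)$. ∎

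The forcing of $R$ is $O(\varepsilon^{M+2})$. The contribution of $R$ to the first evanescent harmonic, $n=M+1$, is therefore

$$G\,e^{im_n^-\eta}+O(\varepsilon^{M+2}) \tag{19}$$

for some constant $G$. Put $\gamma_n=n\sin\theta$. By (10), this trapped wave has horizontal wavenumber $k_h=nc/d_n$. Its vertical wavenumber $k_v$ and attenuation length $\delta$ are given by

$$k_v=k_h\left(1-\gamma_n^{-2}\right)\tan\alpha,\qquad \delta^2=\frac{\gamma_n^2\cos^2\alpha}{k_h^2(\gamma_n^2-1)} .$$

The first formula is the tilt derived from linear theory and observed in Ref. [3]. The second corrects the arXiv version of that paper, which has $\gamma_n^2-\sin^2\alpha$ in place of $\gamma_n^2$ in the numerator.

### D. Amplitudes of the harmonics

We next show that all these harmonics are actually emitted.

**Theorem 3.** *In the solution of Theorem 2,*

$$|W_n^-|=|C_n|\varepsilon^n+O(\varepsilon^{n+1})\quad(2\le n\le M),\qquad |G|=|C_{M+1}|\varepsilon^{M+1}+O(\varepsilon^{M+2}),$$

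*where the $C_n$ are rational functions of $\tan\alpha$. Except for isolated values of $\theta$,*

$$C_n=\frac{(-i\,n\,m_R)^{n-1}}{n!}\,\big[1+O(\alpha-\theta)\big]\quad\text{as }\alpha\to\theta. \tag{20}$$

*In particular, $C_2,\dots,C_{M+1}$ are then nonzero for all but finitely many slopes.*

*Proof.* Consider the monomials of $\Psi$ without conjugates. They contribute terms $\Gamma_\mu W^\mu$ to $\zeta_n$, with $\Gamma_\mu=1$ at degree one. At higher degree, eliminate $P$ between (4) and (5). Then $\Gamma_\mu$ is a forcing built from lower terms, divided by

$$d_n(\mu\cdot m-m_n^+)(\mu\cdot m-m_n^-). \tag{21}$$

Monomials with conjugates contribute $O(\varepsilon^{n+2})$, and $W_n^+=O(\varepsilon^{M+2})$ for $n\ge2$. The conditions $\zeta_n(0)=0$, together with (19), now give the stated amplitudes by induction, with

$$C_n=-\sum\Gamma_\mu W^\mu . \tag{22}$$

The sum runs over the monomials of degree at least two in harmonic $n$. They are evaluated at $W_1^\pm=\pm1$, and at $W_j^+=0$, $W_j^-=C_j$ for $2\le j<n$. All the terms are rational in $\tan\alpha$.

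As $\alpha\to\theta$, only $m_R$ diverges. Suppose for now that the divisors (21) of the monomials without $W_1^-$ do not vanish at $\alpha=\theta$. Their coefficients then stay bounded.

A monomial with $l\ge1$ factors $W_1^-$ has $\Gamma_\mu=O(|m_R|^{l-1})$. Indeed, by induction, its coefficient in any product of $\zeta$ and $v$ is $O(|m_R|^l)$. The derivative $P_\eta$ adds one power of $m_R$, and the divisor is equivalent to $(1-n^{-2})\,l^2m_R^2$.

Assume inductively that $C_j=O(|m_R|^{j-1})$ for $j<n$. If a monomial in (22) has $l'$ factors other than $W_1^-$, their product is $O(|m_R|^{n-l-l'})$. Every term of (22) is thus $O(|m_R|^{n-2})$, except the term in $(W_1^-)^n$.

That term is known, because a single plane wave is an exact solution of (2). Its streamlines satisfy $\zeta=Be^{i(x+m_R\eta+m_R\zeta)}$, and Lagrange inversion gives $\Gamma=(inm_R)^{n-1}/n!$. Setting $B=-1$ yields (20).

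It remains to examine the divisors. For $n=M+1$ they cannot vanish, since $m_n^\pm$ is not real. For $n\le M$, a zero means that $m_n^\pm$ equals a sum of wavenumbers of lower harmonics. Along $\alpha=\theta$, both sides are analytic for $0<\sin\theta<1/n$. As $\sin\theta\to1/n$, the $\theta$-derivative of $m_n^\pm$ diverges, while that of the sum stays bounded. Equality can therefore hold only at isolated values of $\theta$. ∎

In (20), the limit $\varepsilon\to0$ is taken first. The second harmonic is then smaller than the first by the factor $|m_R|\varepsilon$, and the third is smaller than the second by $\frac32|m_R|\varepsilon$. The law is the same on both sides of the critical angle.

### E. Amplitudes at resonance

Put $\gamma=\sin\theta$ and $\Delta=\gamma^2-s^2$. From (10),

$$m_0:=\frac{m_I+m_R}2=-\frac{sc}\Delta,\qquad m_Im_R=\frac{\gamma^2-c^2}\Delta .$$

The sum $(2,2m_0)$ of the incident and reflected wavevectors is a free wave when $4\gamma^2(1+m_0^2)=(c-sm_0)^2$. This is Thorpe's resonance [5]:

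$$\sin^2\alpha=\frac{\gamma^2(1-4\gamma^2)}{4-7\gamma^2},\qquad\theta<30^\circ . \tag{23}$$

On this curve $\alpha<\theta$, so Theorem 1 applies. Also $\tan\alpha=\gamma\cos\theta_2/(2\cos^2\theta)<\cot\theta_2$, so $m_2^+>0$. Since $m_0<0$, the resonant wave is the outgoing one, $B_2$.

We assume that no other triad of propagating waves is resonant. Another triad would need a harmonic $n\ge3$, because parallel wavevectors have equal frequencies and $m_2^+\ne m_2^-$. The assumption thus always holds for $\frac13<\gamma<\frac12$. For smaller $\gamma$, the last paragraph of the previous proof, applied along (23), shows that it fails only at isolated $\theta$.

Below, sn, cn and dn are the Jacobi functions of modulus $1/\sqrt2$, with quarter period $K\simeq1.854$, and

$$\sigma=\frac{2\sqrt2}{9}\,\frac{(4-7\sin^2\theta)^2\sqrt{\cos\theta_2}}{\sin^2\theta\,\cos^{5/2}\theta}. \tag{24}$$

By (11), the fraction of the incident energy flux returned in the second harmonic is $E=2\kappa_2|B_2(L)|^2/(\kappa_1\varepsilon^2)$.

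**Theorem 4.** *On the slope (23), fix $\Lambda=\sigma\varepsilon L>0$ and let $\varepsilon\to0$. Consider the solutions in the half-plane that satisfy (12) and $\|Z\|=O(\varepsilon)$.*

*(i) Put $a_0=|A_1(0)|$ and $y=\sigma a_0\eta$. Up to $O(\varepsilon^2)$, uniformly on $0\le\eta\le L$,*

$$|A_1|=\frac{a_0}{\operatorname{dn}y},\qquad |B_1|=a_0\frac{|\operatorname{cn}y|}{\operatorname{dn}y},\qquad |B_2|=a_0\sqrt{\frac{\kappa_1}{2\kappa_2}}\,\frac{|\operatorname{sn}y|}{\operatorname{dn}y}, \tag{25}$$

*and all other amplitudes vanish. With $\tau=\sigma a_0L$,*

$$E=\operatorname{sn}^2\tau+O(\varepsilon),\qquad \frac{\tau}{\operatorname{dn}\tau}=\Lambda+O(\varepsilon). \tag{26}$$

*(ii) If $\Lambda=\sqrt2K\simeq2.622$, then $E=1-O(\varepsilon^2)$.*

*(iii) If $4K<\Lambda<3\sqrt2K$, there are at least three such solutions.*

*Proof.* In the variables (9), Hamilton's equations for $n\le M$ read

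$$A_n'=\frac{i}{2\kappa_n}\frac{\partial H}{\partial\bar A_n},\qquad B_n'=-\frac{i}{2\kappa_n}\frac{\partial H}{\partial\bar B_n}.$$

The cubic part of $H$ is minus that of (6), with $v$ and $h$ given their linear values:

$$H_3=\tfrac12\left\langle v\left(v^2+\zeta_x^2+N^2h^2\right)\right\rangle .$$

For the three resonant waves, the ratio $h/\zeta$ equals $h_I=c-sm_I$, $h_R=c-sm_R$ and $h_0=c-sm_0$. The resonant part of $H_3$ is $iSA_1B_1\bar B_2+\text{c.c.}$, where

$$S=m_I(2+2m_0m_R+N^2h_Rh_0)+m_R(2+2m_0m_I+N^2h_Ih_0)+2m_0(1+m_Im_R-N^2h_Ih_R).$$

We have $h_Ih_R=\gamma^2/\Delta$, $h_0=c\gamma^2/\Delta$ and $m_Ih_R+m_Rh_I=-2s\gamma^2/\Delta$. Hence

$$S=\frac{2sc\,(4-7\gamma^2)}{\Delta^2}>0 .$$

On (23), $\Delta=3\gamma^2\cos^2\theta/(4-7\gamma^2)$ and $sc=2\gamma\cos\theta_2\cos^2\theta/(4-7\gamma^2)$. Since $\kappa_n=\cos\theta_n/\gamma$, the constant (24) equals $S/\sqrt{2\kappa_1\kappa_2}$.

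By the Lemma, $Y=O(\varepsilon^2)$, so $Y$ enters the equations for $X$ only at order $\varepsilon^3$. A quadratic change of variables, of size $O(\varepsilon^2)$, removes the nonresonant quadratic terms. After factoring out the phases $e^{im_j\eta}$, we obtain

$$A_1'=\frac{S}{2\kappa_1}\bar B_1B_2,\qquad B_1'=-\frac{S}{2\kappa_1}\bar A_1B_2,\qquad B_2'=\frac{S}{2\kappa_2}A_1B_1, \tag{27}$$

and the other propagating amplitudes have zero derivative. All these equations hold up to $O(\varepsilon^3)$. The Lipschitz constant is $O(\varepsilon)$ and $L=O(1/\varepsilon)$. By Gronwall's inequality, dropping the errors changes the solution by $O(\varepsilon^2)$.

Condition (12) now gives $A_n=O(\varepsilon^2)$ for $n\ge2$, and so $B_n(0)=-A_n(0)=O(\varepsilon^2)$. Up to a shift in $x$ and errors $O(\varepsilon^2)$, the data for (27) are $(a_0,-a_0,0)$. Differentiation confirms that the solution is

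$$(A_1,B_1,B_2)=\frac{a_0}{\operatorname{dn}y}\left(1,\ -\operatorname{cn}y,\ -\sqrt{\frac{\kappa_1}{2\kappa_2}}\operatorname{sn}y\right).$$

Together with $|A_1(L)|=\varepsilon$, this proves (i).

Let $g(\tau)=\tau/\operatorname{dn}\tau$. Then $g(\tau)\ge\tau$, and

$$g'(\tau)\operatorname{dn}^2\tau=\operatorname{dn}\tau+\frac\tau2\operatorname{sn}\tau\operatorname{cn}\tau\ \ge\ \frac1{\sqrt2}-\frac\tau4 .$$

Since $g(K)=\sqrt2K<2\sqrt2$, the value $\Lambda=\sqrt2K$ forces $\tau=K+O(\varepsilon)$. Thus $B_1(L)=O(\varepsilon^2)$. The exact balance $F=0$ then gives $2\kappa_2|B_2(L)|^2=\kappa_1\varepsilon^2+O(\varepsilon^4)$, which is (ii).

For (iii), note that $g$ takes the values $2K$, $3\sqrt2K$, $4K$, $5\sqrt2K$ at $\tau=2K,3K,4K,5K$. So $g-\Lambda$ changes sign on each of the three intervals between these points. Take $a_1=\varepsilon\tau/\Lambda$ with $\tau$ in one interval, and $|a_n|\le\varepsilon^{3/2}$ for $2\le n\le M$. By (16), these data give solutions of size $O(\varepsilon)$ in the half-plane. The approximation (27) shows that

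$$|A_1(L)|-\varepsilon=\varepsilon\left(\frac{g(\tau)}\Lambda-1\right)+O(\varepsilon^{3/2}),\qquad e^{-im_n^+L}A_n(L)=a_n+O(\varepsilon^2).$$

This map of $(\tau,a_2,\dots,a_M)$ has degree $\pm1$, so it has an interior zero. A shift in $x$ makes $A_1(L)=\varepsilon$. The three solutions so obtained have different values of $|A_1(0)|$. ∎

For small $\Lambda$, (25) reduces to $|B_2|\simeq S\varepsilon^2\eta/(2\kappa_2)$, the linear growth found in Ref. [9]. The theorem shows that this growth stops at a distance of order $1/\varepsilon$, where the second harmonic is comparable to the incident wave.

As an example, $\sin^2\theta=\sin\alpha=1/7$ corresponds to $\theta\simeq22.2^\circ$ and $\alpha\simeq8.2^\circ$, and gives $\sigma\simeq19.4$. For $\varepsilon=0.01$, the leading-order formula places total conversion at $L\simeq13.5$, about two alongslope wavelengths.

The solution of three-wave equations by elliptic functions is classical [15]. Frequency doubling with counterpropagating waves, including total conversion and multiple states, is known in optics [16]. A complete transfer to the second harmonic has also been predicted for internal waves under a free surface [17]. Theorem 4 adds the law for a slope and the proof that exact Boussinesq flows obey it.

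## IV. Conclusion

The reflection of a small plane internal wave has exact nonlinear solutions. On generic slopes they justify the amplitude expansion to any order, and they extend the harmonics measured in Ref. [3] to every radiated frequency and to the first trapped one. On Thorpe's slope they remain bounded, and the energy returned at twice the frequency follows (26), reaching the whole incident flux as $\varepsilon\to0$.

The results have limits. The threshold $\varepsilon_0$ is not quantified and is not uniform near the critical angle. For $\theta<\alpha<\theta_M$, the solutions are constructed in thick layers and not in the whole half-plane. Viscosity, finite beam width and stability in time are not treated. In particular, we do not explain the subcritical wavelength observed in Ref. [3], which requires an ingredient absent from the plane-wave expansion.

A wide beam on a slope near $8^\circ$, in a tank large enough for damping to be weak, would be a natural setting in which to look for the saturation of the second harmonic.
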